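\documentclass[a4paper,11pt]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{counterexample}[theorem]{Counterexample}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\Up}{\mathcal{U}}
\newcommand{\Pa}{\mathsf{P}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\imp}{\Rightarrow}
\newcommand{\dc}{\triangledown}
\newcommand{\cat}[1]{\mathbf{#1}}

\title{Localic Esakia Duality without Compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

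\begin{document}

\begin{abstract}
Van der Schaaf's localic Esakia duality relates Heyting frames to Stone locales carrying a closed partial order with open source map. We extend it to arbitrary locales carrying a closed partial order whose source map is open and proper. Neither compactness, zero-dimensionality nor regularity is assumed. On a compact locale, properness is automatic.

The algebraic side rests on an operation that exists in every frame: $a\imp-$ is the largest Scott continuous nucleus below $a\to-$. The dual frames are those satisfying a separation axiom and the exchange law $a\imp(b\imp c)=b\imp(a\imp c)$. Without the exchange law we obtain an extension of Townsend's localic Priestley duality to all frames with Hausdorff patch. The dualities are constructive, hold for both monotone maps and p-morphisms, and fail if either closedness or properness is dropped.
\end{abstract}

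\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\emph{Esakia duality}~\cite{Esa74,Esa19} describes Heyting algebras by partially ordered Stone spaces on which $x\mapsto{\uparrow}x$ is a continuous map into the Vietoris space of compact subsets. Building on Townsend's localic Priestley duality~\cite{Tow97}, van der Schaaf~\cite{vdS26b} recently proved a constructive, point-free version:
\[
\cat{HFrm}^\op\simeq\cat{EFrm}^\op\simeq\cat{ELoc}.
\]
On the left are the \emph{Heyting frames} of~\cite{BCM23}, the coherent frames whose compact elements are closed under implication. On the right are the \emph{Esakia locales}, the ordered Stone locales $(X,R)$ whose source map $s\colon R\to X$ is open. In the middle are the \emph{Esakia frames}, which encode $R$ by a closure operator using the conic frames of~\cite{vdS26a,vdS26b}.

Esakia's continuity condition makes sense beyond Stone spaces. Its localic form is that $s$ is open and \emph{proper}. We show that this condition suffices for the duality, with no hypothesis on $X$. Call $(X,R)$ a \emph{properly ordered locale} if $R$ is a closed partial order with proper source, and an \emph{extended Esakia locale} if the source is also open. Classical examples include $[0,1]$, the half-line $(-\infty,0]$, and all posets with finite principal upper sets. Every Hausdorff locale ordered by equality is an example too, so there need not be any points.

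In this generality there may be no non-trivial compact or complemented opens, so we cannot pass through a Heyting algebra and its free Boolean extension. We work instead with the frame of all upper opens. For an element $a$ of any frame $H$, let $a\imp-$ be the largest Scott continuous nucleus below $a\to-$. Consider the following axioms, for all $a,b,c\in H$:
\begin{enumerate}[label=(H\arabic*)]
\item $b\otimes\top\leq\bigvee_{x\in H}x\otimes(x\imp b)$ in $H\otimes H$; \hfill ($R$ is closed)
\item $a\imp(b\imp c)=b\imp(a\imp c)$. \hfill ($R$ has open source)
\end{enumerate}
We call $H$ \emph{patch-Hausdorff} if it satisfies (H1), and an \emph{extended Heyting frame} if it satisfies both. As in~\cite{vdS26b}, there is a weak and a strong class of morphisms, corresponding to monotone maps and p-morphisms (Definition~\ref{def:morphisms}).

\begin{theorem*}
The following hold for either class of morphisms.
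\begin{enumerate}
\item Taking upper opens is a dual equivalence between properly ordered locales and patch-Hausdorff frames.
\item It restricts to a dual equivalence between extended Esakia locales and extended Heyting frames, which factors through a category of conic frames:
\[
(\cat{HFrm}^+)^\op\simeq(\cat{EFrm}^+)^\op\simeq\cat{ELoc}^+.
\]
\item In {\upshape(2)}, the compact locales correspond to the stably compact frames in which $a'\ll a$ and $b\ll b'$ imply $(a\to b)\ll(a'\to b')$. On Stone locales we recover the duality of~\cite{vdS26b}.
\end{enumerate}
\end{theorem*}

The proof uses neither excluded middle nor choice. The hypotheses on the order cannot be omitted: without properness, closedness or anti-symmetry, the upper opens no longer determine the locale (Section~\ref{sec:sharp}).

The closest earlier work is as follows. For compact locales and monotone maps, part~(1) is the known correspondence between compact ordered locales and stably compact locales, proved constructively by Townsend~\cite{Tow96}; see also~\cite{BB88}. Our inverse functor is Escard\'o's frame of Scott continuous nuclei, which he identified as the patch of a stably locally compact locale~\cite{Esc98,Esc01}. Korostenski and Labuschagne~\cite{KL07} derived localic Priestley duality from the inclusion of the upper opens, which is our starting point as well. For spaces, Hofmann and Nora~\cite{HN14} dropped zero-dimensionality from the definition of an Esakia space, keeping compactness, and described the resulting spaces by splitting idempotent relations. Almeida, G.~Bezhanishvili and N.~Bezhanishvili~\cite{ABB25} dropped compactness, keeping zero-dimensionality, and studied compactifications of the resulting locally Esakia spaces. To our knowledge, axioms (H1) and (H2), part~(1) beyond the locally compact case, and part~(2) beyond the Stone case are new.

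\medskip
\noindent\emph{Overview.} Sections~\ref{sec:prelim} and~\ref{sec:relations} collect tools for preframe maps and proper relations. Section~\ref{sec:ordered} reconstructs a properly ordered locale from its upper opens, and Section~\ref{sec:frames} proves~(1). Section~\ref{sec:esakia} identifies openness of the source with the exchange law and proves~(2). Section~\ref{sec:restrict} proves~(3), and Section~\ref{sec:conclusion} contains the counterexamples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Frames and locales}
We work in the internal logic of a topos with natural numbers. Finite sets are Kuratowski finite and directed sets are inhabited. A locale $X$ has frame $\Op X$, and a map $f$ has frame map $f^*$ with right adjoint $f_*$. Epimorphisms of locales are the \emph{surjections}, the maps with $f^*$ injective. We write $u_C$ for the open complement of a closed sublocale $C$.

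A locale is \emph{Hausdorff} if its diagonal $\Delta$ is closed. In that case $x\otimes y\leq u_\Delta$ iff $x\wedge y=\bot$. We write $x\prec y$ for $\neg x\vee y=\top$, and call a frame \emph{regular} if each $y$ is the join of the $x\prec y$. A frame is \emph{stably compact} if it is compact, each $y$ is the join of the elements way below it, and $x\ll y,z$ implies $x\ll y\wedge z$.

A map $f$ is \emph{open} if $f^*$ has a left adjoint $f_!$ with $f_!(f^*x\wedge y)=x\wedge f_!y$. Then $f^*$ preserves $\neg$. The pullback $\bar f$ of an open $f$ along any $g$ is open, and $\bar f_!\bar g^*=g^*f_!$, where $\bar g$ is the other projection~\cite[Chapter~V]{JT84}.

A \emph{relation} is a sublocale $R\subseteq X\times X$, with source and target $s,t\colon R\to X$. For maps $x,y\colon T\to X$ we write $xRy$ if $(x,y)$ factors through $R$. Preorders, partial orders and monotone maps are defined by the usual conditions on these generalised points. A monotone map $f\colon(X,R)\to(X',R')$ is a \emph{p-morphism} if the comparison map from $R$ to the pullback $X\times_{X'}R'$ of $f$ and $s'$ is a surjection~\cite[\S5]{vdS26b}.

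\subsection{Preframe maps}
A function between frames is \emph{Scott continuous} if it preserves directed joins, and a \emph{preframe map} if it also preserves finite meets. For instance, $z\vee-$ is a preframe map. In the frame coproduct $L\otimes M$ put $x\odot y:=(x\otimes\top)\vee(\top\otimes y)$. By~\cite{JV91}, $\odot$ is the preframe tensor product: any function on $L\times M$ that is a preframe map in each variable factors through $\odot$ by a unique preframe map.

In particular, preframe maps $\alpha\colon L\to N$ and $\beta\colon M\to N$ determine a unique preframe map
\[
[\alpha,\beta]\colon L\otimes M\longrightarrow N;\qquad x\odot y\longmapsto\alpha x\vee\beta y.
\]
If $\alpha,\beta$ are frame maps, this is their usual copairing.

\begin{lemma}\label{lem:copair}
We have $[\alpha,\beta](w)=\bigvee\{\alpha x\wedge\beta y:x\otimes y\leq w\}$.
\end{lemma}
\begin{proof}
The inequality $\geq$ follows from $x\otimes y=(x\odot\bot)\wedge(\bot\odot y)$. Conversely, $w$ is a directed join of finite joins of rectangles, and by distributivity each of these has the form $w'=\bigwedge_{i=1}^n x_i\odot y_i$. Its image is
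\[
\bigwedge_{i=1}^n(\alpha x_i\vee\beta y_i)=\bigvee_{J,K}\alpha\Bigl(\bigwedge_{i\in J}x_i\Bigr)\wedge\beta\Bigl(\bigwedge_{i\in K}y_i\Bigr),
\]
where $J,K$ range over complementary subsets of $\{1,\dots,n\}$. Each rectangle $(\bigwedge_Jx_i)\otimes(\bigwedge_Ky_i)$ lies below $w'$.
\end{proof}

The next lemma replaces the spatial argument that separates a point from a compact set.

\begin{lemma}\label{lem:interp}
Let $X$ be Hausdorff and $\alpha,\beta\colon\Op X\to N$ preframe maps. Then for all $e\in\Op X$:
\[
\alpha e\leq\bigvee_{x\in\Op X}\alpha x\wedge\beta(e\vee\neg x).
\]
\end{lemma}
\begin{proof}
The opens $e\otimes\top$ and $\top\otimes e$ agree on $\Delta$, so $e\otimes\top\leq(\top\otimes e)\vee u_\Delta$. The preframe maps $[\alpha,\beta]((\top\otimes e)\vee-)$ and $[\alpha,\beta(e\vee-)]$ agree on each $x\odot y$, hence are equal. Thus $\alpha e\leq[\alpha,\beta(e\vee-)](u_\Delta)$, and Lemma~\ref{lem:copair} finishes the proof.
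\end{proof}

\subsection{Proper maps}
A map $f$ is \emph{proper} if $f_*$ is Scott continuous and $f_*(f^*x\vee y)=x\vee f_*y$. Taking $y=\bot$ shows that the image of $f$ is closed, with open complement $f_*\bot$. We use the following results of Vermeulen~\cite{Ver94}. Closed embeddings are proper, proper maps compose, and $X\to1$ is proper iff $X$ is compact. The pullback $\bar f$ of a proper $f$ along any $g$ is proper, and the \emph{Beck--Chevalley condition} $\bar f_*\bar g^*=g^*f_*$ holds.

A proper map that is both monic and surjective is an isomorphism. Indeed, Beck--Chevalley for its trivial kernel pair gives $f^*f_*=\id$.

\subsection{The patch frame}\label{sec:patch}
For any frame $H$, the Scott continuous nuclei form a subframe $\Pa(H)$ of the frame of all nuclei, called the \emph{patch}; see~\cite[Lemma~3.1.8]{Esc98} and~\cite{Esc01}. Finite meets are pointwise. The join of a family is the pointwise directed join of the finite composites of its members, and its fixed points are their common fixed points.

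We regard $H$ as a subframe of $\Pa(H)$ by identifying $a$ with $a\vee-$. The inclusion has the Scott continuous right adjoint $\Box j:=j(\bot)$, and $\Box(j\vee b)=j(b)$ for $b\in H$. \emph{For $a,b\in H$, the implication $a\to b$ is always computed in $H$, whereas $\neg a$ is computed in the larger frame.} A nucleus $j$ is disjoint from $a\vee-$ iff $a\wedge j(x)\leq x$ for all $x$. So $\neg a$ is the largest Scott continuous nucleus below $a\to-$.

\begin{definition}
The \emph{continuous implication} of $H$ is
\[
a\imp b:=(\neg a)(b)=\Box(\neg a\vee b).
\]
\end{definition}

\section{Proper relations}\label{sec:relations}

An open source map gives a join-preserving operator, which models ``some successor lies in $y$''. A proper source map gives a preframe map, which models ``all successors lie in $y$''. The two lemmas of this section are forms of the localic Hofmann--Mislove theorem and of the closedness of compact sublocales of Hausdorff locales; compare~\cite{Vic97,Ver94,KL07}. We prove them because we need the explicit formulas.

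\begin{definition}
For a preframe map $\varphi\colon\Op Z\to\Op T$, let $W_\varphi\subseteq T\times Z$ be the sublocale defined by imposing $\varphi y\otimes\top\leq\top\otimes y$ for all $y\in\Op Z$.
\end{definition}

So a pair of maps $(p,r)$ factors through $W_\varphi$ iff $p^*\varphi\leq r^*$.

\begin{lemma}\label{lem:W}
Let $p,r$ be the projections of $W_\varphi$. Then $p$ is proper, and $p_*(w|_{W_\varphi})=[\id,\varphi](w)$ for $w\in\Op T\otimes\Op Z$. In particular, $p_*r^*=\varphi$.
\end{lemma}
\begin{proof}
Put $\Phi:=[\id,\varphi]$. Checking on generators gives
\begin{equation}\label{eq:frob}
\Phi((x\otimes\top)\vee w)=x\vee\Phi w.
\end{equation}
Write $w\equiv w'$ if $\Phi(w\vee z)=\Phi(w'\vee z)$ for all $z$. This equivalence relation respects finite joins, finite meets and directed joins, so it is a frame congruence. By~\eqref{eq:frob} and $\Phi(\top\otimes y)=\varphi y$, we have $(\varphi y\otimes\top)\vee(\top\otimes y)\equiv\top\otimes y$. Hence $\Phi$ descends to a meet-preserving map $\pi\colon\Op W_\varphi\to\Op T$.

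By~\eqref{eq:frob} we have $x\leq\pi p^*x$. By Lemma~\ref{lem:copair} and $p^*\varphi\leq r^*$ we have $p^*\Phi w\leq w|_{W_\varphi}$. Thus $\pi=p_*$, and~\eqref{eq:frob} is the identity required of a proper map. Finally, $p_*$ is Scott continuous because $\Phi$ is, and directed families lift along the right adjoint of the quotient map.
\end{proof}

\begin{lemma}\label{lem:image}
Let $(p,r)\colon W\to T\times Z$ be a map with $p$ proper and $Z$ Hausdorff, and put $\varphi:=p_*r^*$. The image of $(p,r)$ is $W_\varphi$, and it is closed with open complement $\bigvee_y\varphi y\otimes\neg y$.
\end{lemma}
\begin{proof}
Factor $(p,r)$ as the graph $W\to W\times Z$ followed by $p\times\id$. The graph is a closed embedding with open complement $(r\times\id)^*u_\Delta$. The map $p\times\id$ is a pullback of $p$, so it is proper, and Beck--Chevalley gives $(p\times\id)_*(v\odot y)=p_*v\odot y$. Hence $(p,r)$ is proper, and its image is closed with complement
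\[
(p\times\id)_*(r\times\id)^*u_\Delta=[\varphi(-)\otimes\top,\top\otimes-](u_\Delta)=\bigvee_y\varphi y\otimes\neg y,
\]
by Lemma~\ref{lem:copair}. The image lies in $W_\varphi$ since $p^*p_*r^*\leq r^*$. Conversely, $W_\varphi$ is disjoint from every $\varphi y\otimes\neg y$, so it lies in the image.
\end{proof}

\section{Properly ordered locales}\label{sec:ordered}

\begin{definition}
A \emph{properly ordered locale} $(X,R)$ is a locale with a closed partial order whose source map is proper. An open $a$ is \emph{upper} if $s^*a\leq t^*a$, and \emph{lower} if $t^*a\leq s^*a$. The upper opens form a subframe $\Up X\subseteq\Op X$.
\end{definition}

Such an $X$ is Hausdorff, because $\Delta=R\cap R^\op$. If $X$ is compact then the projections of $X\times X$ are proper, so every closed partial order on $X$ qualifies.

In this section we fix a properly ordered locale and write $E:=\Op X$, $H:=\Up X$ and $\Box:=s_*t^*$. The aim is to show that $E$ is the patch of $H$.

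\subsection{Separation}
We first obtain a substitute for the Priestley separation axiom.

\begin{lemma}\label{lem:sep}
The preframe map $\Box$ sends each open to the largest upper open below it. Moreover $R=W_\Box$, so that $xRy$ iff $x^*a\leq y^*a$ for all $a\in H$, and
\[
u_R=\bigvee_{a\in H}a\otimes\neg a.
\]
Two maps into $X$ whose frame maps agree on $H$ are equal.
\end{lemma}
\begin{proof}
By adjunction $s^*\Box e\leq t^*e$, and reflexivity gives $\Box e\leq e$. Let $\pi_1,\pi_2$ be the projections of the pullback $R\times_XR$, with $t\pi_1=s\pi_2$. By transitivity $(s\pi_1)R(t\pi_2)$, so $\pi_1^*s^*\Box e\leq\pi_2^*t^*e$. Beck--Chevalley now gives
\[
s^*\Box e\leq(\pi_1)_*\pi_2^*t^*e=t^*\Box e,
\]
so $\Box e$ is upper. Any upper $a\leq e$ satisfies $a\leq\Box a\leq\Box e$.

By Lemma~\ref{lem:image}, $R=W_\Box$ and $u_R=\bigvee_e\Box e\otimes\neg e$. This is the stated join because $\neg e\leq\neg\Box e$. The last claim is anti-symmetry.
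\end{proof}

\subsection{A normal form}
Townsend~\cite[Theorem~5.1]{Tow97} writes each clopen of an ordered Stone locale as a Boolean combination of upper clopens. The following formula takes over that role. Spatially, if $x\in e$ then ${\uparrow}x\setminus e$ is compact, and has an upper neighbourhood $a$ whose closure misses $x$.

\begin{proposition}\label{prop:normal}
Every $e\in E$ satisfies $e=\bigvee_{a\in H}\Box(e\vee a)\wedge\neg a$.
\end{proposition}
\begin{proof}
Each term lies below $(e\vee a)\wedge\neg a\leq e$. For the converse, put $v:=\bigvee_{a\in H}\neg a\otimes a\in E\otimes H$, and write $w\mapsto w|_R$ for the frame map $E\otimes H\to E\otimes E\to\Op R$. By Lemma~\ref{lem:sep}, $v|_R$ is the open complement of $R\cap R^\op$ in $R$. On this closed sublocale $s=t$, so $s^*e\leq t^*e\vee v|_R$, that is, $e\leq s_*(t^*e\vee v|_R)$.

Since $s$ is proper, $w\mapsto s_*(t^*e\vee w|_R)$ is a preframe map sending $x\odot a$ to $x\vee\Box(e\vee a)$. So Lemma~\ref{lem:copair} gives
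\[
e\leq\bigvee\{x\wedge\Box(e\vee a):x\in E,\ a\in H,\ x\otimes a\leq v\}.
\]
Applying the frame map $x\otimes a\mapsto x\wedge a$ shows that $x\otimes a\leq v$ forces $x\leq\neg a$.
\end{proof}

\subsection{Reconstruction}

\begin{theorem}\label{thm:patch}
The map $\theta\colon E\to\Pa(H)$ given by $\theta(e)(b):=\Box(e\vee b)$ is an isomorphism of frames.
\end{theorem}
\begin{proof}
Each $\theta(e)$ is an inflationary preframe map. It is idempotent because $e\vee\Box(e\vee b)\leq e\vee b$. The map $\theta$ is monotone, and reflects the order by Proposition~\ref{prop:normal}. It remains to prove surjectivity.

Given $j\in\Pa(H)$, put $e:=\bigvee_{a\in H}j(a)\wedge\neg a$. For $b\in H$, Lemma~\ref{lem:interp} with $\alpha=j\Box$ and $\beta=\id$ gives
\[
j(b)\leq\bigvee_{x\in E}j(\Box x)\wedge(b\vee\neg x)\leq b\vee e.
\]
Hence $j\leq\theta(e)$.

For the converse, by Scott continuity it suffices to show $\Box(e_n\vee b)\leq j(b)$ for all $b\in H$ and all finite joins $e_n=\bigvee_{i=1}^nj(a_i)\wedge\neg a_i$. We use induction on $n$, the case $n=0$ being clear. Put $c:=\Box(e_n\vee b)$. Then
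\[
c\wedge a_n\leq e_{n-1}\vee b
\qquad\text{and}\qquad
c\leq e_{n-1}\vee b\vee j(a_n).
\]
The left-hand sides are upper. By induction, $c\wedge a_n\leq j(b)$ and $c\leq j(b\vee j(a_n))=j(b\vee a_n)$. Therefore
\[
c\leq j(c)\wedge j(b\vee a_n)\leq j\bigl(b\vee(c\wedge a_n)\bigr)\leq j(b).\qedhere
\]
\end{proof}

Note that $\theta(a)=a\vee-$ for $a\in H$, and $\theta(e)(\bot)=\Box e$. We may therefore identify $E$ with $\Pa(H)$, consistently with the notation of Section~\ref{sec:patch}. In particular, $a\imp b=\Box(\neg a\vee b)$ holds in $E$.

\section{Patch-Hausdorff frames}\label{sec:frames}

We now determine which frames and frame maps arise from properly ordered locales.

\subsection{Frame to ordered locale}
Recall that $H$ is \emph{patch-Hausdorff} if it satisfies (H1). The following result explains the name.

\begin{proposition}\label{prop:objects}
For a frame $H$ the following are equivalent:
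\begin{enumerate}[label={\upshape(\alph*)}]
\item $\Pa(H)$ is Hausdorff;
\item $b\otimes\top\leq\bigvee_{a\in H}a\otimes(a\imp b)$ in $H\otimes H$, for all $b\in H$;
\item $H\cong\Up X$ for some properly ordered locale $(X,R)$.
\end{enumerate}
In {\upshape(c)} one can take $\Op X=\Pa(H)$ and $R=W_\Box$.
\end{proposition}
\begin{proof}
Theorem~\ref{thm:patch} shows that (c) implies (a). Assume (a). Lemma~\ref{lem:interp}, applied to the maps $\Box(-)\otimes\top$ and $\top\otimes\Box(-)$ from $\Pa(H)$ to $H\otimes H$, gives
\[
b\otimes\top\leq\bigvee_{x\in\Pa(H)}\Box x\otimes\Box(b\vee\neg x).
\]
For $a=\Box x$ we have $\neg x\leq\neg a$, so $\Box(b\vee\neg x)\leq a\imp b$. This proves (b).

Assume (b), and put $\Op X:=\Pa(H)$ and $R:=W_\Box$. Then $xRy$ iff $x^*a\leq y^*a$ for all $a\in H$, so $R$ is a preorder. By Lemma~\ref{lem:W} its source is proper and $s_*t^*=\Box$. Hence its upper opens are exactly the elements of $H$.

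To see that $R$ is closed, put $u:=\bigvee_{a\in H}a\otimes\neg a$. Clearly $R$ is disjoint from $u$. Since $a\imp b\leq\neg a\vee b$, condition (b) gives $b\otimes\top\leq u\vee(\top\otimes b)$ for all $b\in H$. So the closed complement of $u$ lies in $R$, and hence equals $R$.

For anti-symmetry, let $\sigma,\tau$ be the source and target of $R\cap R^\op$. They agree on $H$. The map $\sigma$ is proper, as $R\cap R^\op$ is closed in $R$. Fix $e\in\Pa(H)$ and put $e':=\sigma_*\tau^*e$. For $a\in H$ we have
\[
\sigma^*\Box(e\vee a)=\tau^*\Box(e\vee a)\leq\tau^*e\vee\sigma^*a.
\]
Applying $\sigma_*$ gives $\Box(e\vee a)\leq e'\vee a$, and hence $\Box(e\vee a)\leq\Box(e'\vee a)$. In terms of nuclei this reads $e(a)\leq e'(a)$. So $e\leq e'$, that is, $\sigma^*e\leq\tau^*e$. By symmetry $\sigma=\tau$.
\end{proof}

\subsection{The categories}

\begin{definition}\label{def:morphisms}
A frame map $h\colon H'\to H$ is a:
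\begin{itemize}
\item \emph{weak morphism} if $h(a\imp b)\leq ha\imp hb$ for all $a,b\in H'$;
\item \emph{strong morphism} if it is weak and for every $j\in\Pa(H')$ there is $k\in\Pa(H)$ with $k\circ h=h\circ j$.
\end{itemize}
\end{definition}

Both classes contain identities and are closed under composition. Simpler descriptions in the regular case are given in Proposition~\ref{prop:regular}. We write $\cat{PFrm}_\circ$ and $\cat{PFrm}_\bullet$ for patch-Hausdorff frames with weak and strong morphisms, and $\cat{PLoc}_\circ$ and $\cat{PLoc}_\bullet$ for properly ordered locales with monotone maps and p-morphisms. The subscript $\diamond$ stands for either choice.

The key to fullness is a universal property of the patch. For stably compact frames it reduces to Escard\'o's theorem that the patch universally turns $\ll$ into $\prec$~\cite{Esc01}.

\begin{lemma}\label{lem:extend}
Let $(X,R)$ be properly ordered with $H=\Up X$, and let $T$ be any locale. A frame map $g\colon H\to\Op T$ extends to a frame map on $\Op X$ iff
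\[
g(a\imp b)\leq\neg ga\vee gb\qquad\text{for all }a,b\in H.
\]
The extension is unique.
\end{lemma}
\begin{proof}
Uniqueness is part of Lemma~\ref{lem:sep}. The condition is necessary because $a\imp b\leq\neg a\vee b$ and $f^*\neg a\leq\neg f^*a$ for any map $f$.

Assume the condition, and put $v:=\bigvee_{a\in H}\neg ga\otimes a\in\Op T\otimes H$. Let $G$ be the closed complement of the image of $v$ in $W_{g\Box}\subseteq T\times X$, with projections $p$ and $r$. We show that $G$ is the graph of the required map.

By Lemma~\ref{lem:W}, $p$ is proper and $p_*\bot=[\id,g](v)=\bigvee_a\neg ga\wedge ga=\bot$. Here we used that $[\id,g\Box]$ restricts to the frame map $[\id,g]$ on $\Op T\otimes H$. Thus $p$ is surjective.

For $b\in H$ we have $p^*gb\leq r^*b$, since $G\subseteq W_{g\Box}$. Conversely, apply the frame map $[r^*,p^*g]$ to (H1). As $v$ vanishes on $G$, we get
\[
r^*b\leq\bigvee_a r^*a\wedge p^*g(a\imp b)\leq\bigvee_a r^*a\wedge p^*(\neg ga\vee gb)\leq p^*gb.
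\]
So $r^*=p^*g$ on $H$. If $p\xi=p\xi'$, then $r\xi$ and $r\xi'$ agree on $H$ and are therefore equal, whence $\xi=\xi'$. Thus $p$ is a proper monic surjection, and so is invertible. The frame map of $r\circ p^{-1}$ extends $g$.
\end{proof}

\begin{lemma}\label{lem:pmor}
Let $f\colon(X,R)\to(X',R')$ be a monotone map of properly ordered locales. Then $f^*$ restricts to a weak morphism $h\colon\Up X'\to\Up X$, and the following are equivalent:
\begin{enumerate}[label={\upshape(\alph*)}]
\item $f$ is a p-morphism;
\item $\Box f^*=f^*\Box'$;
\item $h$ is strong.
\end{enumerate}
\end{lemma}
\begin{proof}
By monotonicity $f^*$ preserves upper opens, so $f^*\Box'\leq\Box f^*$. The upper open $h(a\imp b)$ lies below $\neg ha\vee hb$, hence below $ha\imp hb$.

The pullback $X\times_{X'}R'$ is the preimage of $R'=W_{\Box'}$ under $f\times\id$, which is $W_{f^*\Box'}\subseteq X\times X'$. The comparison map is induced by $(s,ft)$, whose image is $W_{\Box f^*}$ by Lemma~\ref{lem:image}. So (a) says that these two sublocales coincide. By Lemma~\ref{lem:W} this is equivalent to (b).

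If (b) holds, then $\theta(f^*e)\circ h=h\circ\theta(e)$ for all $e\in\Op X'$, so (c) follows from Theorem~\ref{thm:patch}. Conversely, assume (c). Given $e\in\Op X'$, put $j:=\theta(e)$ and take $k=\theta(d)$ with $kh=hj$. By Proposition~\ref{prop:normal},
\[
f^*e=\bigvee_{a\in\Up X'}h(ja)\wedge f^*\neg a\leq\bigvee_{a\in\Up X'}k(ha)\wedge\neg ha\leq d.
\]
Hence $\Box f^*e\leq\Box d=k(\bot)=h(j\bot)=f^*\Box'e$.
\end{proof}

\subsection{The equivalence}

\begin{theorem}\label{thm:priestley}
Taking upper opens defines equivalences $\Up\colon\cat{PLoc}_\diamond\simeq\cat{PFrm}_\diamond^\op$.
\end{theorem}
\begin{proof}
The functors are well defined by Proposition~\ref{prop:objects} and Lemma~\ref{lem:pmor}. Let $h\colon\Up X'\to\Up X$ be weak. Viewed as a map into $\Op X$, it satisfies the condition of Lemma~\ref{lem:extend}. So it is the restriction of $f^*$ for a unique $f\colon X\to X'$. Since $s^*f^*a\leq t^*f^*a$ for all $a\in\Up X'$, Lemma~\ref{lem:sep} shows that $f$ is monotone. It is a p-morphism iff $h$ is strong. Thus both functors are full and faithful. Proposition~\ref{prop:objects} gives an explicit inverse on objects, so no choice is needed.
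\end{proof}

\section{Extended Esakia locales and frames}\label{sec:esakia}

\subsection{Open source and the exchange law}
Fix again a properly ordered locale, with $E$, $H$ and $\Box$ as in Section~\ref{sec:ordered}. Our guide is the familiar spatial criterion that a Priestley space is Esakia iff closures of open upper sets are upper sets; compare~\cite[Chapter~3]{Esa19}. We prove a localic version, and then translate it into a commutation law for nuclei.

\begin{lemma}\label{lem:lower}
An open $d$ is lower iff $\Box(d\vee e)\leq d\vee\Box e$ for all $e\in E$.
\end{lemma}
\begin{proof}
If $d$ is lower, then $\Box(d\vee e)\leq s_*(s^*d\vee t^*e)=d\vee\Box e$. Conversely, assume the inequality. Lemma~\ref{lem:interp} with $\alpha=t^*$ and $\beta=s^*\Box$ gives
\[
t^*d\leq\bigvee_x t^*x\wedge s^*\Box(d\vee\neg x)\leq s^*d\vee\bigvee_x(t^*x\wedge s^*\Box\neg x).
\]
The last join vanishes since $s^*\Box\neg x\leq t^*\neg x$.
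\end{proof}

\begin{theorem}\label{thm:exchange}
The following are equivalent:
\begin{enumerate}[label={\upshape(\alph*)}]
\item the source map $s$ is open;
\item $\neg a$ is lower for every $a\in H$;
\item $a\imp(b\imp c)=b\imp(a\imp c)$ for all $a,b,c\in H$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{(a) implies (b).} Since $s^*$ preserves $\neg$, we have $t^*\neg a\leq\neg t^*a\leq\neg s^*a=s^*\neg a$.

\emph{(b) implies (a).} Define a monotone map $\lambda\colon\Op R\to E$ by
\[
\lambda v:=\bigvee_{w\in\Op R}s_*(v\vee w)\wedge\neg s_*w.
\]
From $s_*(s^*z\vee w)=z\vee s_*w$ we get $\lambda s^*z\leq z$. From $z\wedge s_*(v\vee w)\leq s_*((s^*z\wedge v)\vee w)$ we get
\begin{equation}\label{eq:lambda}
z\wedge\lambda v\leq\lambda(s^*z\wedge v).
\end{equation}
It remains to prove $v\leq s^*\lambda v$, for then $\lambda\dashv s^*$, and~\eqref{eq:lambda} is the non-trivial half of the identity required of an open map. The opens $s^*z\wedge t^*e$ form a join-basis, so by~\eqref{eq:lambda} we may assume $v=t^*e$.

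Any $x\in E$ lies below $\neg\Box\neg x$, which is lower by (b). Hence $t^*x\leq s^*\neg\Box\neg x$. With Lemma~\ref{lem:interp} this gives
\[
t^*e\leq\bigvee_x t^*x\wedge s^*\Box(e\vee\neg x)\leq s^*\bigvee_x\bigl(\neg\Box\neg x\wedge\Box(e\vee\neg x)\bigr)\leq s^*\lambda t^*e,
\]
where the last step takes $w=t^*\neg x$ in the definition of $\lambda$.

\emph{(b) implies (c).} By Lemma~\ref{lem:lower}, $\Box(\neg a\vee e)=\Box(\neg a\vee\Box e)$. Taking $e=\neg b\vee c$ gives $a\imp(b\imp c)=\Box(\neg a\vee\neg b\vee c)$, which is symmetric in $a$ and $b$.

\emph{(c) implies (b).} Let $k$ be the nucleus $\neg a=(a\imp-)$, and put
\[
S:=\{j\in\Pa(H):j\circ k\leq k\circ j\}.
\]
This set contains each $b\vee-$ since $k$ is inflationary, and each $b\imp-$ by (c). It is closed under finite meets because $k$ preserves them. Its defining inequality passes to composites and to pointwise directed joins, so $S$ is closed under all joins. By Proposition~\ref{prop:normal}, $S=\Pa(H)$.

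For any $j\in\Pa(H)$ we now have $jkj(\bot)\leq kjj(\bot)=kj(\bot)$. So $kj(\bot)$ is fixed by both $j$ and $k$, and hence by $k\vee j$. Therefore
\[
\Box(k\vee j)\leq k(j(\bot))=\Box(k\vee\Box j)\leq k\vee\Box j,
\]
and $k$ is lower by Lemma~\ref{lem:lower}.
\end{proof}

\subsection{Extended Esakia frames}
We recall what we need from~\cite[\S4]{vdS26b}. A \emph{conic frame} $(E,\dc)$ is a frame with a join-preserving map $\dc\colon E\to E$. A \emph{conic morphism} $k\colon(E',\dc')\to(E,\dc)$ is a frame map with $\dc k\leq k\dc'$, and it is \emph{strong} if equality holds. Put $O:=\bigvee\{x\otimes y:x\wedge\dc y=\bot\}$. The conic frame is \emph{closed} if $x\otimes y\leq((x\wedge\dc y)\otimes y)\vee O$ for all $x,y$.

The assignment $(X,R)\mapsto(\Op X,s_!t^*)$ is a dual equivalence from locales with a closed open-source preorder, and monotone maps, to closed conic frames in which $\dc$ is a closure operator, and conic morphisms. Under it $u_R=O$. Hence the upper opens are the elements with $a\otimes\top\leq(\top\otimes a)\vee O$, and we call these \emph{upper} in any conic frame.

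\begin{definition}
An \emph{extended Esakia frame} is a closed conic frame in which $\dc$ is a closure operator, and such that:
\begin{itemize}
\item[(E1$^+$)] the map $\Box e:=\bigvee\{a\leq e:a\text{ upper}\}$ is Scott continuous;
\item[(E4$^+$)] the elements $a\wedge\neg b$, with $a,b$ upper, form a join-basis.
\end{itemize}
\end{definition}

These two axioms replace the Stone axiom (E1) and the Boolean generation axiom (E4) of~\cite{vdS26b}.

\begin{lemma}\label{lem:conic}
A locale with a closed open-source preorder is an extended Esakia locale iff its conic frame is an extended Esakia frame. A monotone map $f$ of extended Esakia locales is a p-morphism iff $\dc f^*=f^*\dc'$.
\end{lemma}
\begin{proof}
The two axioms are necessary by Lemma~\ref{lem:sep} and Proposition~\ref{prop:normal}. Conversely, (E1$^+$) makes $\Box$ a preframe map. Then $R$ is a closed sublocale of $W_\Box$, so $s$ is proper by Lemma~\ref{lem:W}. For upper $b$ the open $\neg b$ is lower, since $s^*$ preserves $\neg$. The source and target of $R\cap R^\op$ agree on all upper and all lower opens, so they are equal by (E4$^+$).

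Every p-morphism of open-source relations satisfies $\dc f^*=f^*\dc'$ by~\cite[\S5]{vdS26b}. For the converse, consider the image of $(s,ft)$ and the pullback $X\times_{X'}R'$. Both are closed in $X\times X'$, the first by Lemma~\ref{lem:image}. A rectangle $x\otimes y$ is disjoint from the first iff $s^*x\wedge t^*f^*y=\bot$, that is, iff $x\wedge\dc f^*y=\bot$. Likewise, by the pullback formula for the open map $s'$, it is disjoint from the second iff $x\wedge f^*\dc'y=\bot$. So if $\dc f^*=f^*\dc'$, the two sublocales coincide.
\end{proof}

\subsection{The equivalence}
Let $\cat{ELoc}^+_\diamond\subseteq\cat{PLoc}_\diamond$ and $\cat{HFrm}^+_\diamond\subseteq\cat{PFrm}_\diamond$ be the full subcategories of extended Esakia locales and extended Heyting frames. Let $\cat{EFrm}^+_\circ$ and $\cat{EFrm}^+_\bullet$ consist of extended Esakia frames with conic and strong conic morphisms.

\begin{theorem}\label{thm:main}
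There are equivalences
\[
(\cat{HFrm}^+_\diamond)^\op\simeq(\cat{EFrm}^+_\diamond)^\op\simeq\cat{ELoc}^+_\diamond,
\]
sending $(X,R)$ to $(\Op X,s_!t^*)$, and a conic frame to its frame of upper elements.
\end{theorem}
\begin{proof}
The right-hand equivalence is Lemma~\ref{lem:conic}. The composite of the two assignments is $\Up$, which is an equivalence by Theorems~\ref{thm:priestley} and~\ref{thm:exchange}.
\end{proof}

\section{Restricting the equivalence}\label{sec:restrict}

We now impose regularity, compactness and zero-dimensionality in turn. At each step the algebraic side becomes more familiar.

\subsection{Regular locales}
In a frame $H$, write $a\Subset b$ if $(a\imp b)=\top$. This means $a\prec b$ in $\Pa(H)$. So the elements $a\Subset b$ form an ideal, and $\Subset$ is compatible with binary meets. If $b'\Subset b$, then $(a\to b')\wedge\neg b'\leq\neg a$ and $\neg b'\vee b=\top$. Hence
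\begin{equation}\label{eq:between}
a\to b'\ \leq\ a\imp b\qquad\text{whenever }b'\Subset b.
\end{equation}
Call $H$ \emph{patch-regular} if each $b$ is the join of the $a\Subset b$. This implies (H1), since $b\otimes\top=\bigvee_{a\Subset b}a\otimes\top$. By~\eqref{eq:between} and Scott continuity, it also implies
\begin{equation}\label{eq:formula}
a\imp b=\bigvee_{b'\Subset b}(a\to b').
\end{equation}

\begin{lemma}\label{lem:regular}
A properly ordered locale $X$ is regular iff $H=\Up X$ is patch-regular. In that case each open $e$ is a join of elements $a'\wedge\neg b'$ for which there are $a,b\in H$ with $a'\Subset a$, $b\Subset b'$ and $a\wedge\neg b\leq e$.
\end{lemma}
\begin{proof}
If $X$ is regular and $b\in H$, then $b=\bigvee_{x\prec b}\Box x$ and each $\Box x\Subset b$. If $H$ is patch-regular, Proposition~\ref{prop:normal} gives $e=\bigvee_{b\Subset b'}\Box(e\vee b)\wedge\neg b'$. Approximating $a:=\Box(e\vee b)$ yields the stated decomposition. Since $b\prec b'$ implies $\neg b'\prec\neg b$, each of its terms satisfies $a'\wedge\neg b'\prec e$.
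\end{proof}

\begin{proposition}\label{prop:regular}
Let $H,H'$ be patch-regular, and let $h\colon H'\to H$ be a frame map.
\begin{enumerate}[label={\upshape(\roman*)}]
\item $H$ satisfies {\upshape(H2)} iff $a'\Subset a$ and $b\Subset b'$ imply $(a\to b)\Subset(a'\to b')$.
\item $h$ is weak iff it preserves $\Subset$.
\item A weak $h$ is strong iff $ha\to hb\leq h(a'\to b)$ for all $b$ and all $a'\Subset a$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Assume (H2), let $a'\Subset a$ and $b\Subset b'$, and put $c:=a\to b$. By~\eqref{eq:between}, $a\leq c\to b\leq c\imp b'$. So $c\imp(a'\imp b')=a'\imp(c\imp b')=\top$, and hence $c\Subset a'\to b'$.

Conversely, assume the condition. By~\eqref{eq:formula}, $a\imp c$ is the directed join of those $y$ with $y\Subset a\to c'$ for some $c'\Subset c''\Subset c$. So $b\imp(a\imp c)$ lies below the join of all $d\Subset b\to y$ with $y$ of this form. For such $d$ and $y$ we have $a\leq(a\to c')\to c'\Subset y\to c''$, and therefore
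\[
d\wedge a\ \Subset\ (b\to y)\wedge(y\to c'')\ \leq\ b\to c''\ \leq\ b\imp c.
\]
By~\eqref{eq:between}, $d\leq a\to(d\wedge a)\leq a\imp(b\imp c)$. Now (H2) follows by symmetry.

(ii) A weak morphism clearly preserves $\Subset$. If $h$ preserves $\Subset$, then~\eqref{eq:formula} and~\eqref{eq:between} give $h(a\imp b)\leq\bigvee_{b'\Subset b}(ha\to hb')\leq ha\imp hb$.

(iii) Let $h$ be strong and $a'\Subset a$. Take a nucleus $k$ with $kh=h(a'\imp-)$. Then $k(ha)=\top$, so $ha\to hb\leq k(hb)\leq h(a'\to b)$.

Conversely, let $f$ be the map dual to $h$. By Lemmas~\ref{lem:image} and~\ref{lem:sep}, $f$ is a p-morphism provided each $\Box f^*y\otimes\neg y$ lies below $(f\times\id)^*u_{R'}=\bigvee_{c\in H'}hc\otimes\neg c$. Decompose $\neg y$ as in Lemma~\ref{lem:regular}, and consider a term $a'\wedge\neg b'$. From $a\wedge\neg b\leq\neg y$ and $b\prec b'$ we get $y\wedge a\leq b'$. Hence $\Box f^*y\leq ha\to hb'\leq hc$, where $c:=a'\to b'$. As $a'\wedge\neg b'\leq\neg c$, we are done.
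\end{proof}

\subsection{Compact locales}

\begin{corollary}\label{cor:compact}
Compact locales with a closed open-source partial order are dually equivalent to the stably compact frames in which $a'\ll a$ and $b\ll b'$ imply $(a\to b)\ll(a'\to b')$. The morphisms are those of Proposition~\ref{prop:regular}, with $\ll$ in place of $\Subset$.
\end{corollary}
\begin{proof}
A properly ordered $X$ is compact iff $H=\Up X$ is, since $\Box$ is Scott continuous. Compact Hausdorff locales are regular~\cite{Ver91}. (This also follows from Lemma~\ref{lem:interp}, with $\alpha=\id$ and $\beta y=\bigvee\{\top:y=\top\}$.) By Lemma~\ref{lem:regular} and Proposition~\ref{prop:regular}, it remains to show that the compact patch-regular frames are exactly the stably compact ones, and that in them ${\Subset}={\ll}$.

Let $H$ be compact and patch-regular. Then $a\ll b$ implies $a\Subset b$. If $a\Subset b\leq\bigvee I$ with $I$ directed, then $\top=\bigvee_{i\in I}(a\imp i)$, so $a\leq i$ for some $i\in I$. Thus ${\Subset}={\ll}$, and $H$ is stably compact.

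Let $H$ be stably compact and $a\in H$. Then $j(x):=\bigvee_{x'\ll x}(a\to x')$ is an inflationary preframe map below $a\to-$. It is idempotent, since $jj(x)=\bigvee_{x'\ll x}jj(x')\leq j(x)$. So $j\leq(a\imp-)$, and $a\ll b$ implies $a\Subset b$. Hence $H$ is patch-regular.
\end{proof}

\subsection{Stone locales}
In~\cite{vdS26b}, an Esakia locale is a Stone locale with a closed open-source partial order satisfying Priestley separation: $u_R=\bigvee k\otimes\neg k$, where $k$ ranges over the compact upper opens. Its dual is the frame of ideals of the lattice of these opens. The weak morphisms of Heyting frames are the frame maps preserving compact elements, and the strong ones also preserve implications between them.

\begin{corollary}
On Stone locales, Theorem~\ref{thm:main} restricts to the equivalences $\cat{HFrm}_\diamond^\op\simeq\cat{EFrm}_\diamond^\op\simeq\cat{ELoc}_\diamond$ of~\cite{vdS26b}.
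\end{corollary}
\begin{proof}
Let $(X,R)$ be an extended Esakia locale and $H=\Up X$. Since $\Box$ is Scott continuous, an upper open is compact in $H$ iff it is compact in $\Op X$.

Suppose $X$ is Stone and $c$ is complemented. Then $\Box c\wedge\dc\neg c=s_!(s^*\Box c\wedge t^*\neg c)=\bot$ and $\Box c\vee\dc\neg c=s_*(t^*c\vee s^*\dc\neg c)=\top$. So $\Box c$ is complemented. Each $a\in H$ is the join of the $\Box c$ with $c\leq a$ complemented. Hence $H$ is coherent, and is the frame of ideals of the compact upper opens. Priestley separation now follows from Lemma~\ref{lem:sep}.

In a coherent frame, $a'\ll a$ iff $a'\leq k\leq a$ for some compact $k$. If $H$ is coherent, then $X$ is compact and each compact $k\in H$ is complemented in $\Op X$, as $k\Subset k$. So $X$ is Stone by the decomposition in Lemma~\ref{lem:regular}.

Interpolating compact elements, the condition of Corollary~\ref{cor:compact} on a coherent frame says that $k\to l$ is compact for compact $k,l$. Likewise, preserving $\ll$ means preserving compact elements. For such an $h$, the map $hk\to-$ is Scott continuous, so the condition of Proposition~\ref{prop:regular}(iii) reduces to $h(k\to l)=hk\to hl$ for compact $k,l$. Finally, the functor to conic frames is the same as in~\cite{vdS26b}.
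\end{proof}

\section{Conclusion}\label{sec:conclusion}

Localic Esakia duality thus needs compactness only relative to the base, in the form of properness of the source map. We end with examples of the larger class and with its limits.

\subsection{Examples and counterexamples}\label{sec:sharp}
Here we argue classically. For locally compact Hausdorff spaces, finite products, closed subspaces, open maps and proper maps agree with their localic counterparts.

\begin{example}
A locally compact Hausdorff space with a closed partial order is an extended Esakia locale iff ${\downarrow}U$ is open for open $U$ and ${\uparrow}K$ is compact for compact $K$. This covers the spatial examples of the introduction.
\end{example}

\begin{example}
Any Hausdorff locale $X$ with $R=\Delta$ is an extended Esakia locale. Here $H=\Op X$ and $a\imp b=\neg a\vee b$. So Hausdorff frames play the role that Boolean algebras play among Heyting algebras. Theorem~\ref{thm:patch} says in this case that every Scott continuous nucleus is closed. That statement fails for the weaker Hausdorff axiom used in~\cite{BM26}, so closedness of the diagonal matters.
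\end{example}

One might hope for Theorem~\ref{thm:main} without properness. This is false, even if every ${\uparrow}x$ is finite.

\begin{counterexample}
Take distinct points $x_n,y_n$ for $n\in\mathbb N$ and a further point $\infty$, with $x_n<y_n$ as the only strict relations. Consider two topologies in which all $x_n,y_n$ are isolated. In the first, a neighbourhood of $\infty$ must contain almost all $x_n$ and almost all $y_n$. In the second, it need only contain almost all $x_n$. Both are locally compact Hausdorff. In both the order is closed, and $\downarrow$ preserves open sets because it only adds isolated points. The two topologies have the same open upper sets. However, the first is an Esakia space and the second is not compact.
\end{counterexample}

\begin{counterexample}
Closedness cannot be dropped. The diagonal on the Sierpi\'nski locale is a partial order with open and proper source, and its frame of upper opens is that of the discrete two-element chain. Nor can anti-symmetry be dropped: the total relation on two discrete points has the same frame of upper opens as a single point.
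\end{counterexample}

\subsection{Discussion}
Two questions remain.
\begin{enumerate}
\item The counterexamples show that the frame of upper opens alone does not determine a non-proper order. What additional structure on this frame would recover the locally Esakia spaces of~\cite{ABB25}?
\item Proposition~\ref{prop:objects} describes exactly the frames with Hausdorff patch. For an arbitrary frame, $W_\Box$ is still a preorder with proper source on the patch. Does the exchange law still detect openness of its source? Our proof needs the Hausdorff property, through Lemma~\ref{lem:interp} and the normal form.
\end{enumerate}

\begin{thebibliography}{vdS26b}

\bibitem[ABB25]{ABB25} R.~N. Almeida, G. Bezhanishvili and N. Bezhanishvili. \emph{Esakia order-compactifications and locally Esakia spaces}. 2025. arXiv:2512.22042.

\bibitem[BB88]{BB88} B. Banaschewski and G.~C.~L. Br\"ummer. Stably continuous frames. \emph{Math. Proc. Cambridge Philos. Soc.} 104 (1988), 7--19.

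\bibitem[BCM23]{BCM23} G. Bezhanishvili, L. Carai and P.~J. Morandi. A frame-theoretic perspective on Esakia duality. \emph{Algebra Universalis} 84 (2023), article 30.

\bibitem[BM26]{BM26} G. Bezhanishvili and S.~D. Melzer. \emph{When is double negation Scott continuous?} 2026. arXiv:2608.17107.

\bibitem[Esa74]{Esa74} L.~L. Esakia. Topological Kripke models. \emph{Dokl. Akad. Nauk SSSR} 214 (1974), 298--301.

\bibitem[Esa19]{Esa19} L. Esakia. \emph{Heyting Algebras: Duality Theory}. Trends in Logic 50. Springer, 2019.

\bibitem[Esc98]{Esc98} M.~H. Escard\'o. Properly injective spaces and function spaces. \emph{Topology Appl.} 89 (1998), 75--120.

\bibitem[Esc01]{Esc01} M.~H. Escard\'o. The regular-locally compact coreflection of a stably locally compact locale. \emph{J. Pure Appl. Algebra} 157 (2001), 41--55.

\bibitem[HN14]{HN14} D. Hofmann and P. Nora. \emph{Some notes on Esakia spaces}. 2014. arXiv:1408.1072.

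\bibitem[JV91]{JV91} P.~T. Johnstone and S. Vickers. Preframe presentations present. In \emph{Category Theory}, Lecture Notes in Math. 1488. Springer, 1991, 193--212.

\bibitem[JT84]{JT84} A. Joyal and M. Tierney. \emph{An Extension of the Galois Theory of Grothendieck}. Mem. Amer. Math. Soc. 309, 1984.

\bibitem[KL07]{KL07} M. Korostenski and C.~C.~A. Labuschagne. Lax proper maps of locales. \emph{J. Pure Appl. Algebra} 208 (2007), 655--664.

\bibitem[Tow96]{Tow96} C.~F. Townsend. \emph{Preframe Techniques in Constructive Locale Theory}. PhD thesis, University of London, 1996.

\bibitem[Tow97]{Tow97} C.~F. Townsend. Localic Priestley duality. \emph{J. Pure Appl. Algebra} 116 (1997), 323--335.

\bibitem[vdS26a]{vdS26a} N. van der Schaaf. \emph{Localic Relations with Open Cones}. 2026. arXiv:2605.04038.

\bibitem[vdS26b]{vdS26b} N. van der Schaaf. \emph{Localic Esakia Duality via Conic Frames}. 2026. arXiv:2608.26084.

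\bibitem[Ver91]{Ver91} J.~J.~C. Vermeulen. Some constructive results related to compactness and the (strong) Hausdorff property for locales. In \emph{Category Theory}, Lecture Notes in Math. 1488. Springer, 1991, 401--409.

\bibitem[Ver94]{Ver94} J.~J.~C. Vermeulen. Proper maps of locales. \emph{J. Pure Appl. Algebra} 92 (1994), 79--107.

\bibitem[Vic97]{Vic97} S. Vickers. Constructive points of powerlocales. \emph{Math. Proc. Cambridge Philos. Soc.} 122 (1997), 207--222.

\end{thebibliography}

\end{document}
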